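\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
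\newcommand{\sv}{\mathsf{v}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}[1]{^{\langle#1\rangle}}
\DeclareMathOperator{\Var}{Var}

\title{Operator smoothness without separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f\in C^k(\R)$ is operator $C^k$ if $a\mapsto f(a)$ is Fr\'echet $C^k$ on the self-adjoint part of every unital $C^*$-algebra. For $k=1$, this happens exactly when the divided difference of $f$ lies locally in the Varopoulos algebra. We prove that this criterion fails for every $k\ge2$. In fact, there is one continuous function whose $k$th primitive, for each $k\ge2$, is operator $C^k$ but has a $k$th divided difference with no separation of variables on any interval, even with measurable factors. Thus the integral projective tensor product, the standard tool for higher operator derivatives, does not capture operator smoothness. Two other natural descriptions fail as well. For $k\ge2$, a primitive of an operator $C^{k-1}$ function need not be operator $C^k$, and neither need a function that is $C^k$ in the trace norm. In the positive direction, we prove a multilinear Grothendieck inequality and use it to separate variables under an Arazy--Barton--Friedman condition of arbitrary order. This gives $C^k$ smoothness in all symmetrically normed ideals under a hypothesis strictly weaker than Peller's Besov condition.

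\medskip
\noindent\textbf{Keywords:} functional calculus, higher Fr\'echet derivatives, divided differences, Varopoulos algebra, Schur multipliers, Grothendieck's inequality

\smallskip
\noindent\textbf{MSC (2020):} 47A60, 47A55, 46B28 (Primary); 26E15, 47L20 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

Given a unital $C^*$-algebra $\cA$ and $f\in C(\R)$, let $f_\cA\colon\cA_\sa\to\cA$ be the map $a\mapsto f(a)$. Call $f\in C^k(\R)$ \textbf{operator $\boldsymbol{C^k}$}, and write $f\in OC^k(\R)$, if $f_\cA$ is Fr\'echet $C^k$ for every $\cA$. The problem of recognizing these functions goes back to Daletskii and Krein \cite{DK}. In finite dimensions, $f\in C^k(\R)$ is enough, and
\begin{equation}\label{eq.DK}
D^kf_\cA(a)[b_1,\dots,b_k]=\sum_{\pi\in S_k}\sum_{\bx\in\sigma(a)^{k+1}}f^{[k]}(\bx)\,P_{x_0}b_{\pi(1)}P_{x_1}\cdots b_{\pi(k)}P_{x_k};
\end{equation}
see \cite[Thm.\ 1.1.1]{N23}. Here $f^{[k]}$ is the $k$th divided difference of $f$, and the $P_x$ are the spectral projections of $a$.

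The standard way to control \eqref{eq.DK} in infinite dimensions \cite{Peller06,ACDS,N23} is to find a \textbf{separation of variables} on an interval $I$ containing the spectrum:
\begin{equation}\label{eq.sep}
f^{[k]}(x_0,\dots,x_k)=\int_\Sigma\varphi_0(x_0,\sigma)\cdots\varphi_k(x_k,\sigma)\,\rho(d\sigma)\qquad(x_0,\dots,x_k\in I),
\end{equation}
where $\rho$ is a finite measure and the $\varphi_j$ are bounded and measurable in $\sigma$. If this can be done on every compact interval with $\Sigma$ countable and the $\varphi_j$ continuous in $x_j$, then $f$ is \textbf{Varopoulos $\boldsymbol{C^k}$}, written $f\in VC^k(\R)$. Nikitopoulos \cite{N26} showed that $VC^k(\R)$ is Jekel's space of noncommutative $C^k$ functions \cite{Jekel}. We shall see that it also equals the space $NC^k(\R)$ of \cite{N23}.

For a symmetrically normed ideal $\cI$ of $\cA$ in the sense of \cite[\S2.2]{N26} and for $a\in\cA_\sa$, put $f_{a,\cI}(b)\coloneqq f(a+b)-f(a)$ $(b\in\cI_\sa)$. The following is known.

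\begin{theorem}\label{thm.known}
Let $k\in\N$.
\begin{enumerate}
\item {\rm(Nikitopoulos \cite{N26})} If $f\in VC^k(\R)$, then $f_{a,\cI}\in C^k(\cI_\sa;\cI)$ for all $\cA$, $\cI$, and $a$. In particular, $VC^k(\R)\subseteq OC^k(\R)$.
\item {\rm(Peller \cite{Peller06}, Nikitopoulos \cite{N26})} The Besov space $\dot B_1^{k,\infty}(\R)$ is contained in $VC^k(\R)$.
\item $OC^1(\R)=VC^1(\R)$.
\end{enumerate}
\end{theorem}

The last item is a form of Peller's criterion \cite{Peller85}; see also \cite{KS,AP}. A short proof is included in Lemma \ref{lem.nec}. The main purpose of this paper is to show that it has no analogue in any higher order.

\subsection{Motivation from the first derivative}

For $k=1$, the right-hand side of \eqref{eq.DK} is a Schur multiplier. By Grothendieck's theorem, its norm is comparable to the projective tensor norm of its symbol. By duality, it has the same norm on the trace class $\cS_1$ as on the bounded operators. These facts suggest three ways to describe $OC^k(\R)$ for $k\ge2$.
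\begin{enumerate}[label=(\arabic*)]
\item Is $OC^k(\R)=VC^k(\R)$? Does \eqref{eq.sep} at least hold for every operator $C^k$ function?
\item Is $f$ operator $C^k$ as soon as $f^{(k-1)}$ is operator $C^1$? The analogous statement is true for the Besov condition and for smoothness in the Schatten $p$-norm, $1<p<\infty$ \cite{LMS}.
\item Does $C^k$ smoothness in the trace norm imply $C^k$ smoothness in the operator norm?
\end{enumerate}

For \emph{general} functions of three or more variables, Grothendieck's theorem is known to fail. Multilinear Schur multipliers are described by Haagerup tensor products \cite{JTT}, and the Haagerup and projective norms are then inequivalent \cite{Smith}; see also \cite{BP}. This does not decide (1), because divided differences are very special. On a grid with $n$ points per side, the $k$th divided differences form a space of dimension $O(n)$ inside a space of dimension $n^{k+1}$.

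The closest negative results on divided differences that we know are those of Coine, Le Merdy, Potapov, Sukochev, and Tomskova \cite{CLPST} on $C^2$ functions, and those of Aleksandrov, Nazarov, and Peller \cite{ANP} on functions of two noncommuting operators. In those examples the operator-norm estimate itself fails. For (1), that estimate must be preserved while every separation of variables is ruled out.

\subsection{Results}

All three questions have negative answers. Our main result concerns the first. Throughout, intervals have nonempty interior.

\begin{theorem}[Smoothness without separation of variables]\label{thm.main}
There is a continuous function $g\colon\R\to\R$ with the following properties. If $k\ge2$ and $f^{(k)}=g$, then
\begin{enumerate}
\item $f_\cA\in C^k(\cA_\sa;\cA)$ for every unital $C^*$-algebra $\cA$, and
\item there is no interval $I$ on which $f^{[k]}$ has a representation \eqref{eq.sep}.
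\end{enumerate}
In particular, $VC^k(\R)=NC^k(\R)\subsetneq OC^k(\R)$ for all $k\ge2$.
\end{theorem}

The proof is in Section \ref{sec.main}. We first build a rational function with $N$ poles. On average with respect to a finitely supported probability measure, its divided difference has a bounded matrix factorization, whereas separating its variables costs $\sqrt N$. We then place small copies of this function along a stopped random tree. This turns the gap between averages into a gap between norms.

For the other two questions, let $TC^k(\R)$ be the set of $f\in C^k(\R)$ such that $f_{a,\cS_1}$ takes values in $\cS_1$ and is $C^k$ in the trace norm for every $a\in B(\ell^2)_\sa$.

\begin{theorem}[Primitives and the trace class]\label{thm.hier}
Let $k\ge2$.
\begin{enumerate}
\item If $f\in OC^k(\R)$, then $f'\in OC^{k-1}(\R)$. However, there is an $f\in C^k(\R)$ such that $f'\in VC^{k-1}(\R)$ and $f_{B(\ell^2)}$ is not $C^k$.
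\item If $f^{(k-1)}\in OC^1(\R)$, then $f\in TC^k(\R)$. However, there is an $f\in TC^k(\R)$ such that $f^{(k-1)}\notin OC^1(\R)$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec.hier}. For $k\ge2$, the two theorems give
\[
VC^k(\R)\subsetneq OC^k(\R)\subsetneq\{f:f'\in OC^{k-1}(\R)\}\subsetneq\cdots\subsetneq\{f:f^{(k-1)}\in OC^1(\R)\}\subsetneq TC^k(\R).
\]

Our last result shows that separation of variables nevertheless reaches beyond the Besov class. Let $P_y(x)\coloneqq y/(\pi(x^2+y^2))$ be the Poisson kernel.

\begin{theorem}[A sufficient condition]\label{thm.ABF}
Let $k\in\N$, let $f\colon\R\to\C$ be bounded and continuous, and put $U(s,y)\coloneqq(P_y*f)(s)$. Suppose that, for every compact interval $I$,
\begin{equation}\label{eq.ABF}
\lim_{\tau\searrow0}\,\sup_{x\in I}\int_0^\tau\!\!\int_\R\frac{y\,|\partial_y^{k+1}U(s,y)|}{(x-s)^2+y^2}\,ds\,dy=0.
\end{equation}
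Then $f\in VC^k(\R)$. Consequently, $f_{a,\cI}\in C^k(\cI_\sa;\cI)$ for all $\cA$, $\cI$, and $a$.
\end{theorem}

For $k=1$, \eqref{eq.ABF} is a version of the condition of Arazy, Barton, and Friedman \cite{ABF}; see also \cite[\S3.14]{AP}. For $k\ge2$, the weakest explicit sufficient condition we know of in the literature is the Besov condition, and \eqref{eq.ABF} is strictly weaker (Example \ref{ex.ABF}). The proof is in Section \ref{sec.ABF}. We do not obtain a real-variable condition that is both necessary and sufficient for membership in $OC^k(\R)$. By Theorem \ref{thm.main}, such a condition could not be established through \eqref{eq.sep} when $k\ge2$.

\section{Preliminaries}

\subsection{The Varopoulos algebra and three norms}

Write $\beta_{r,m}$ for the norm of the Varopoulos algebra $C([-r,r])^{\hat\otimes m}$, the $m$-fold projective tensor power viewed as an algebra of functions on $[-r,r]^m$. Let $VC(\R^m)$ be the set of $\varphi\in C(\R^m)$ with $\beta_{r,m}(\varphi)<\infty$ for all $r$. If $\varphi\in VC(\R^{k+1})$, $a\in\cA_\sa$, $\norm a\le r$, and $\varphi=\sum_n\varphi_{0,n}\otimes\cdots\otimes\varphi_{k,n}$ is an absolutely convergent expansion on $[-r,r]^{k+1}$, put
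\[
\varphi_\otimes(a)\#[b_1,\dots,b_k]\coloneqq\sum_n\varphi_{0,n}(a)\,b_1\,\varphi_{1,n}(a)\cdots b_k\,\varphi_{k,n}(a).
\]
We use the following results from \cite[\S\S3.4, 4.1, 4.2]{N26}.

\begin{fact}\label{fact}
Let $H$ be a Hilbert space, and let $\cI$ be $B(H)$ or $\cS_1(H)$.
\begin{enumerate}
\item For $k\ge0$, the space $VC^k(\R)=\{f\in C^k(\R):f^{[k]}\in VC(\R^{k+1})\}$ is a Fr\'echet space under the seminorms $\beta_{r,j+1}(f^{[j]})$ $(r>0,\ 0\le j\le k)$. It contains $C^{k+1}(\R)$, and the polynomials are dense in it.
\item For $\varphi\in VC(\R^{k+1})$ and $\norm a\le r$, the map $b\mapsto\varphi_\otimes(a)\#b$ is a well-defined $k$-linear map on $\cI$ of norm at most $\beta_{r,k+1}(\varphi)$. It depends norm-continuously on $a\in B(H)_\sa$.
\item If $f\in VC^k(\R)$, then $D^kf_{a,\cI}(b)[b_1,\dots,b_k]=\sum_{\pi\in S_k}f^{[k]}_\otimes(a+b)\#[b_{\pi(1)},\dots,b_{\pi(k)}]$.
\end{enumerate}
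\end{fact}

\begin{definition}
Let $X_0,\dots,X_k$ be finite sets and $\varphi\colon X_0\times\cdots\times X_k\to\C$.
\begin{enumerate}
\item $\norm\varphi_\sv$ is the norm of $\varphi$ in $\ell^\infty(X_0)\hat\otimes\cdots\hat\otimes\ell^\infty(X_k)$.
\item $\norm\varphi_\so$ is the supremum of the norms of the operators
\[
T_\varphi(b)\coloneqq\sum_\bx\varphi(\bx)\,P^0_{x_0}b_1P^1_{x_1}\cdots b_kP^k_{x_k},
\]
over all Hilbert spaces $H_j$, orthogonal resolutions of the identity $(P^j_x)_{x\in X_j}$ on $H_j$, and contractions $b_j\colon H_j\to H_{j-1}$.
\item $\norm\varphi_\st\coloneqq\max\{\norm{\varphi(\cdot,\by,\cdot)}_\sv:\by\in X_1\times\cdots\times X_{k-1}\}$.
\end{enumerate}
For infinite sets $X_j$, each norm is defined as the supremum over finite subsets.
\end{definition}

All three norms dominate the uniform norm, and none is increased by changing variables separately in each coordinate. The norm $\norm\cdot_\sv$ is submultiplicative, and it is finite for any function of the form \eqref{eq.sep}.

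Finite-dimensional $H_j$ suffice in (ii). Indeed, given $\xi\in H_k$, restrict to the subspaces $L_k\coloneqq\operatorname{span}\{P_x^k\xi:x\in X_k\}$ and $L_{j-1}\coloneqq\sum_xP^{j-1}_xb_jL_j$.

We need only the easy half of the description of $\norm\cdot_\so$ as a Haagerup norm \cite{JTT}. If $\varphi(\bx)=B_0(x_0)\cdots B_k(x_k)$ is a product of matrices, the first a row and the last a column, then
\begin{equation}\label{eq.haag}
\norm\varphi_\so\le\prod_{j=0}^k\sup_x\norm{B_j(x)}.
\end{equation}
This holds because $T_\varphi(b)=\tilde B_0(1\otimes b_1)\tilde B_1\cdots(1\otimes b_k)\tilde B_k$ with $\tilde B_j\coloneqq\sum_xB_j(x)\otimes P^j_x$.

\begin{lemma}\label{lem.beta}
If $\varphi\in VC(\R^m)$, then $\beta_{r,m}(\varphi)=\norm{\varphi|_{[-r,r]^m}}_\sv$. Consequently, $NC^k(\R)=VC^k(\R)$.
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. Let $J_n$ be piecewise linear interpolation at $n$ equally spaced points of $[-r,r]$. These operators are contractions converging strongly to the identity of $C([-r,r])$, so $J_n^{\otimes m}\varphi\to\varphi$ in the Varopoulos algebra. Since $J_n$ factors contractively through restriction to a finite set, $\beta_{r,m}(J_n^{\otimes m}\varphi)\le\norm{\varphi|_{[-r,r]^m}}_\sv$. This proves the identity.

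By definition, $NC^k(\R)$ is the closure of the polynomials for the seminorms in Fact \ref{fact}(i), with $\beta$ replaced by the integral projective norm with bounded Borel factors. That norm lies between $\norm\cdot_\sv$ and $\beta$, so it equals $\beta$ on polynomials. The two closures therefore agree.
\end{proof}

\subsection{Criteria for smoothness}

It is convenient to regard $g=f^{(k)}$ as the basic object.

\begin{notation}
For $g\in C(\R)$, put $g\dd k\coloneqq f^{[k]}$, where $f$ is any $k$th primitive of $g$. For an interval $I$ and $\sfq\in\{\sv,\so,\st\}$, put
\[
\sfq_k(g;I)\coloneqq\norm{g\dd k|_{I^{k+1}}}_\sfq\in[0,\infty],\qquad\sfq_k(g)\coloneqq\sfq_k(g;\R).
\]
\end{notation}

The Hermite--Genocchi formula \cite[Prop.\ 2.1.3]{N23} states that
\begin{equation}\label{eq.HG}
g\dd k(\bx)=\int_{\Delta_k}g(t_0x_0+\cdots+t_kx_k)\,\rho_k(d\mathbf t),
\end{equation}
where $\rho_k$ is the uniform measure of mass $1/k!$ on the simplex $\Delta_k=\{\mathbf t:t_j\ge0,\ \sum_jt_j=1\}$. Hence $\sfq_k(\cdot;I)$ is a supremum of seminorms that are continuous for locally uniform convergence, and $\sup_I|g|\le k!\,\sfq_k(g;I)$. Also, for every affine bijection $A$ of $\R$,
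\begin{equation}\label{eq.affine}
(g\circ A)\dd k(\bx)=g\dd k(Ax_0,\dots,Ax_k),\qquad\text{so}\qquad\sfq_k(g\circ A;I)=\sfq_k(g;AI).
\end{equation}
Differentiating $f^{[k-1]}(x_0+t,\dots,x_{k-1}+t)$ at $t=0$ gives
\begin{equation}\label{eq.lower}
g\dd{k-1}(x_0,\dots,x_{k-1})=\sum_{j=0}^{k-1}g\dd k(x_0,\dots,x_j,x_j,\dots,x_{k-1}).
\end{equation}
Identifying two adjacent variables increases neither $\norm\cdot_\sv$ nor $\norm\cdot_\so$. For the latter, repeat a resolution of the identity and insert $b=1$. Therefore,
\begin{equation}\label{eq.mono}
k!\,\sv_k(g;I)\ \text{ and }\ k!\,\so_k(g;I)\ \text{ are nondecreasing in }k.
\end{equation}

\begin{lemma}[Sufficiency]\label{lem.suff}
Let $k\ge1$ and $\sfq\in\{\sv,\so,\st\}$. Suppose that $g_n\in C^\infty(\R)$, that $g_n\to g$ locally uniformly, and that $(g_n)$ is Cauchy for $\sfq_k(\cdot;I)$ for each compact $I$. Then every $k$th primitive $f$ of $g$ belongs to $VC^k(\R)$, $OC^k(\R)$, or $TC^k(\R)$, according as $\sfq$ is $\sv$, $\so$, or $\st$.
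\end{lemma}

\begin{proof}
Choose $k$th primitives $f_n$ of $g_n$ converging to $f$ in $C^k(\R)$. The case $\sfq=\sv$ follows from Lemma \ref{lem.beta} and the completeness of the Varopoulos algebra.

For the other cases, we claim that if $\varphi\in VC(\R^{k+1})$, $a\in B(H)_\sa$, and $\norm a\le r$, then
\begin{equation}\label{eq.est}
\norm{\varphi_\otimes(a)\#b}\le\norm\varphi_\so\prod_j\norm{b_j},\qquad
\norm{\varphi_\otimes(a)\#b}_{\cS_1}\le\norm\varphi_\st\prod_j\norm{b_j}_{\cS_1},
\end{equation}
where the norms of $\varphi$ are taken on $[-r,r]^{k+1}$. By Fact \ref{fact}(ii), we may assume $\sigma(a)$ is finite. The first inequality is then the definition of $\norm\cdot_\so$. For the second, it suffices to take $b_j=\xi_j\eta_j^*$ with unit vectors $\xi_j,\eta_j$. Then
\[
\varphi_\otimes(a)\#b=\sum_\by\Big(\prod_{j=1}^{k-1}\eta_j^*P_{y_j}\xi_{j+1}\Big)\sum_{x,z}\varphi(x,\by,z)\,P_x\xi_1\eta_k^*P_z.
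\]
The inner sum has trace norm at most $\norm\varphi_\st$, and $\sum_y|\eta_j^*P_y\xi_{j+1}|\le1$. This proves the claim.

Let $\cI=B(H)$ if $\sfq=\so$, and $\cI=\cS_1$ if $\sfq=\st$. By \eqref{eq.est} and Fact \ref{fact}(iii), the $k$th derivatives of $(f_n)_{a,\cI}$ are uniformly Cauchy on bounded sets. So are the derivatives of orders $1,\dots,k-1$, because the inclusion $C^k(\R)\subseteq VC^{k-1}(\R)$ is continuous by the closed graph theorem. Since $(f_n)_{a,\cI}(0)=0$, these maps converge in $\cI$ to a $C^k$ map, which must be $f_{a,\cI}$. Finally, every unital $C^*$-algebra embeds unitally in some $B(H)$.
\end{proof}

\begin{lemma}[Necessity]\label{lem.nec}
Suppose $f\in C^k(\R)$ and $f_{B(\ell^2)}$ is $C^k$. Then $\so_k(f^{(k)};[-r,r])<\infty$ for some $r>0$. If $k=1$, then $f\in VC^1(\R)$.
\end{lemma}

\begin{proof}
Write $\tilde f\coloneqq f_{B(\ell^2)}$, and choose $r,R>0$ with $\norm{D^k\tilde f(a)}\le R$ for $\norm a\le r$. Take finite sets $X_j\subseteq[-r,r]$ and finite-dimensional data $H_j,P^j_x,b_j$ as in the definition of $\norm\cdot_\so$. Embed $H_0\oplus\cdots\oplus H_k$ in $\ell^2$, extend all operators by zero, and put $a\coloneqq\sum_{j,x}xP^j_x$. The complex-multilinear extension of $D^k\tilde f(a)$ has norm at most $2^kR$. Its value at $(b_1,\dots,b_k)$ is given by \eqref{eq.DK}, in which only the identity permutation contributes. Hence $\norm{T_{f^{[k]}}(b)}\le2^kR$.

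Now let $k=1$, let $I$ be compact, and let $a$ be diagonal with distinct entries $\lambda_1,\lambda_2,\dots$ that are dense in $I$. On finitely supported matrices, $D\tilde f(a+t1)$ is Schur multiplication by $(f^{[1]}(\lambda_j+t,\lambda_l+t))_{j,l}$. Grothendieck's theorem \cite[\S3]{Pisier} says that the $\sv$-norm of a matrix is at most an absolute constant $K_G$ times its norm as a Schur multiplier. As $f^{[1]}$ is continuous,
\[
\sv_1(f'(\cdot+t)-f';I)\le2K_G\norm{D\tilde f(a+t1)-D\tilde f(a)}\xrightarrow{t\to0}0.
\]
Thus the mollifications of $f'$ converge to $f'$ for $\sv_1(\cdot;I)$, and Lemma \ref{lem.suff} applies.
\end{proof}

\begin{lemma}[Condensation of singularities]\label{lem.cond}
Let $\sfq$ be one of the seminorms $\sv_k,\so_k,\st_k$ $(k\in\N)$, and let $\mathcal P$ be a set of such seminorms. Suppose $(g_n)$ is a uniformly bounded sequence in $C^\infty(\R)$ such that $\sfq(g_n)\to\infty$ and $\limsup_n\sfp(g_n)<\infty$ for each $\sfp\in\mathcal P$. Then there is a real-valued $g\in C(\R)$ with $\sfq(g;I)=\infty$ for all intervals $I$, which is the uniform limit of a sequence of smooth functions that is Cauchy for each $\sfp\in\mathcal P$.
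\end{lemma}

\begin{proof}
The seminorms are invariant under complex conjugation. Passing to real or imaginary parts, we may thus assume each $g_n$ is real. Let $(I_n)$ list every interval with rational endpoints infinitely often. By \eqref{eq.affine}, after composing each $g_n$ with an affine map we may assume $\sfq(g_n;I_n)\to\infty$.

For $c\in\ell^1(\N;\R)$, put $g_c\coloneqq\sum_nc_ng_n$. For each rational interval $I$, the function $c\mapsto\sfq(g_c;I)$ is a supremum of continuous seminorms and is unbounded on the unit ball. By the Banach--Steinhaus theorem, it is infinite on a dense $G_\delta$. Take $c$ in the intersection of these countably many sets. Then $g_c$ and the partial sums of its series have the required properties.
\end{proof}

\section{Failure of separation of variables}\label{sec.main}

Theorem \ref{thm.main} is a consequence of the following estimate.

\begin{proposition}\label{prop.gap}
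For each $k\ge2$ there is a $c_k>0$ such that, for every $N\in\N$, some rational function $g$ without real poles satisfies $\so_k(g)\le1$ and $\sv_2(g)\ge c_k\sqrt N$.
\end{proposition}

Fix $k\ge2$ and $N\in\N$ until the proposition is proved. We repeatedly use the fact that the $k$th divided difference of $x\mapsto(\zeta-x)^{-1}$ is $\prod_{j=0}^k(\zeta-x_j)^{-1}$.

\subsection{The building block}

Let $\phi(t)\coloneqq(i-t)^{-(k-1)}$. Choose $\lambda>0$, depending only on $k$, such that
\[
\gamma\coloneqq\phi'(0)+\phi'(\lambda)-2\phi^{[1]}(0,\lambda)\ne0.
\]
This is possible because the expression tends to $\phi'(0)\ne0$ as $\lambda\to\infty$. Fix distinct points $w_1,\dots,w_N\in[2,3]$. For a small $\delta>0$ and $l=1,\dots,N$, put
\[
\delta_l\coloneqq2^{-l}\delta,\qquad r_l(x)\coloneqq\frac1{w_l+i\delta_l-x},\qquad u_l\coloneqq\delta_lr_l,
\]
so that $|u_l|\le1$. Define
\[
F\coloneqq\sum_{l=1}^N\delta_l^{k-1}r_l,\qquad
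G\coloneqq\frac{F^{(k-2)}}{(k-2)!}=\sum_{l=1}^Nu_l^{k-1}=\sum_{l=1}^N\phi\Big(\frac{\cdot-w_l}{\delta_l}\Big).
\]
Let $E$ consist of the $N+1$ pairs of points
\[
e_0\coloneqq-1,\quad e_0'\coloneqq1,\qquad e_l\coloneqq w_l,\quad e_l'\coloneqq w_l+\lambda\delta_l\quad(1\le l\le N).
\]
Give each point of the $l$th pair the mass $p_l$, where
\[
p_l\coloneqq\frac{\delta_l^2}N\quad(1\le l\le N),\qquad p_0\coloneqq\frac12-\sum_{l=1}^Np_l.
\]
For small $\delta$, the $2N+2$ points are distinct and $p_0\ge1/4$, so we obtain a probability measure $p$ on $E$. Write $\nabla_l\psi\coloneqq\psi(e_l')-\psi(e_l)$, and define a linear functional on functions on $E^3$ by
\[
\Lambda\coloneqq\frac1N\sum_{l=1}^N\delta_l\,\nabla_0\otimes\nabla_l\otimes\nabla_l.
\]
Note that $\Lambda$ annihilates constants. It also annihilates functions supported on the diagonal $\{(e,e,e):e\in E\}$, since the pairs are disjoint.

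\begin{lemma}\label{lem.block}
The following hold if $\delta$ is sufficiently small.
\begin{enumerate}
\item There are a continuous function $\xi\colon\R\to\C^{N+2}$ vanishing at infinity and matrix-valued functions $B_1,\dots,B_{k-1}$ of norm at most one such that
\[
F^{[k]}(\bx)=6\,\xi(x_0)^{\mathsf T}B_1(x_1)\cdots B_{k-1}(x_{k-1})\,\xi(x_k)\qquad(\bx\in\R^{k+1}),
\]
and the weight $W\coloneqq\norm{\xi(\cdot)}^2$ satisfies $\sum_{e\in E}p(e)W(e)\le4$.
\item $|\Lambda(G^{[2]})|\ge|\gamma|/5$.
\item If $\psi_0,\psi_1,\psi_2\colon E\to\C$ have modulus at most one, then
\[
|\Lambda(\psi_0\otimes\psi_1\otimes\psi_2)|\le\frac6{\sqrt N}\sum_{j=0}^2\Var_p(\psi_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $d>0$ so that the intervals $(w_l-d,w_l+d)$ are disjoint. Outside the $l$th of them, $|r_l|\le1/d$. Hence, for small $\delta$,
\begin{equation}\label{eq.disj}
\sum_{l=1}^N|u_l(y)|\le2\qquad(y\in\R).
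\end{equation}
Let $\br(x)$ be the column $(r_l(x))_{l=1}^N$, and let $Q(y)\coloneqq\operatorname{diag}(u_1(y),\dots,u_N(y))$. Then
\[
F^{[k]}(\bx)=\br(x_0)^{\mathsf T}Q(x_1)\cdots Q(x_{k-1})\,\br(x_k).
\]
The vectors $\br(\pm1)$ have length of order $\sqrt N$, which is too large. We therefore adjoin them to the standard basis. Consider the $N\times(N+2)$ matrix
\[
M\coloneqq\big[\,I_N\ \big|\ \br(-1)\ \big|\ \br(1)\,\big],
\]
and let $\xi(x)\coloneqq M^*(MM^*)^{-1}\br(x)$ be the solution of $M\xi=\br(x)$ of least norm. Then $\xi$ is continuous, $\norm{\xi(x)}\le\norm{\br(x)}$, and $\norm{\xi(\pm1)}\le1$. Moreover,
\[
F^{[k]}(\bx)=\xi(x_0)^{\mathsf T}M^{\mathsf T}Q(x_1)\cdots Q(x_{k-1})M\,\xi(x_k).
\]
Since $|r_l(\pm1)|\le1$, the rows $m_l$ of $M$ satisfy $\norm{m_l}^2\le3$. By \eqref{eq.disj},
\[
\norm{M^{\mathsf T}Q(y)M}\le\sum_l|u_l(y)|\,\norm{m_l}^2\le6,\qquad
\norm{Q(y)M}^2\le\sum_l|u_l(y)|^2\norm{m_l}^2\le6.
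\]
The first bound gives the factorization when $k=2$. When $k\ge3$, use the second together with $\norm{M^{\mathsf T}Q(y)}=\norm{Q(y)M}$ and $\norm{Q(y)}\le1$.

At both points of the $l$th pair, $l\ge1$, we have $W\le\delta_l^{-2}+Nd^{-2}$ for small $\delta$. Thus
\[
\sum_{e\in E}p(e)W(e)\le1+\frac2N\sum_{l=1}^N\big(1+Nd^{-2}\delta_l^2\big)\le4
\]
for small $\delta$.

(ii) Let $x=\pm1$, $y=w_l+t\delta_l$, and $z=w_l+t'\delta_l$, where $t,t'\in\{0,\lambda\}$. We have
\[
G^{[2]}(x,y,z)=\frac{G^{[1]}(y,z)-G^{[1]}(x,y)}{z-x}.
\]
Here $|G^{[1]}(x,y)|\le2N$, because $|G|\le N$ and $|x-y|\ge1$. The summands of $G$ other than the $l$th have bounded derivatives near $w_l$ as $\delta\to0$, so $G^{[1]}(y,z)=\delta_l^{-1}\phi^{[1]}(t,t')+O(1)$. Consequently, $\delta_lG^{[2]}(x,y,z)\to\phi^{[1]}(t,t')/(w_l-x)$, and
\[
\lim_{\delta\to0}\Lambda(G^{[2]})=\frac\gamma N\sum_{l=1}^N\frac2{w_l^2-1}.
\]
This limit has modulus at least $|\gamma|/4$.

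(iii) Put $V_j\coloneqq\Var_p(\psi_j)$. Since $|\alpha-c|^2+|\alpha'-c|^2\ge|\alpha-\alpha'|^2/2$ for all complex $\alpha,\alpha',c$,
\[
V_j\ge\frac12\sum_{l=0}^Np_l|\nabla_l\psi_j|^2.
\]
In particular, $|\nabla_0\psi_0|^2\le8V_0$. The numbers $q_l\coloneqq|\nabla_l\psi_1|\,|\nabla_l\psi_2|$ satisfy $0\le q_l\le4$ and $\sum_{l\ge1}p_lq_l\le V_1+V_2$. Because $\sum_{j\ge l}\delta_j\le2\delta_l$,
\[
\Big(\sum_{l=1}^N\delta_lq_l\Big)^2\le2\sum_{l=1}^N\delta_lq_l\sum_{j=l}^N\delta_jq_j\le16\sum_{l=1}^N\delta_l^2q_l\le16N(V_1+V_2).
\]
Therefore,
\[
|\Lambda(\psi_0\otimes\psi_1\otimes\psi_2)|\le\frac{8\sqrt2}{\sqrt N}\sqrt{V_0(V_1+V_2)}\le\frac6{\sqrt N}(V_0+V_1+V_2).\qedhere
\]
\end{proof}

\subsection{Iteration along a tree}

Fix $\delta$ as in Lemma \ref{lem.block}. We now place a small copy of $F$ at each point of $E$, and repeat. The weights in item (i) add up along each branch, so a stopping rule makes their sum uniformly controlled. The variances in item (iii) add up to at most one, however many generations are used.

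\begin{proof}[Proof of Proposition \ref{prop.gap}]
Choose an integer $n\ge\max_\R W$. For a word $s=s_1\cdots s_m$ in the alphabet $E$, write $|s|\coloneqq m$ and $p(s)\coloneqq p(s_1)\cdots p(s_m)$. Let
\[
\cT\coloneqq\{s:0\le|s|<n,\ W(s_1)+\cdots+W(s_{|s|})\le8n\}.
\]
This finite set is closed under taking prefixes. By Lemma \ref{lem.block}(i) and Markov's inequality, a random word of any fixed length less than $n$ lies in $\cT$ with probability at least $1/2$. Hence
\begin{equation}\label{eq.mass}
\sum_{s\in\cT}p(s)\ge\frac n2.
\end{equation}
For $\e>0$, put
\[
x_\e(s)\coloneqq\sum_{j=1}^{|s|}\e^{j-1}s_j,\qquad A_s^\e x\coloneqq\frac{x-x_\e(s)}{\e^{|s|}},\qquad g_\e\coloneqq\sum_{s\in\cT}F^{(k)}\circ A_s^\e.
\]
By \eqref{eq.affine},
\begin{align}
g_\e\dd k(\bx)&=\sum_{s\in\cT}F^{[k]}(A_s^\e x_0,\dots,A_s^\e x_k),\label{eq.gk}\\
g_\e\dd2(x,y,z)&=(k-2)!\sum_{s\in\cT}G^{[2]}(A_s^\e x,A_s^\e y,A_s^\e z).\label{eq.g2}
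\end{align}

\emph{Step 1: the upper bound.} In \eqref{eq.gk}, take the direct sum over $s$ of the factorizations from Lemma \ref{lem.block}(i). The middle factors are block-diagonal contractions, so \eqref{eq.haag} gives
\[
\so_k(g_\e)\le6\sup_{x\in\R}\sum_{s\in\cT}W(A_s^\e x).
\]
Take any sequences $\e_j\to0$ and $x_j\in\R$. After passing to a subsequence, $A_s^{\e_j}x_j$ converges to some $y_s\in\R\cup\{\infty\}$ for every $s\in\cT$. Since $A_s^\e x=e+\e A_{se}^\e x$ for $e\in E$, finiteness of $y_{se}$ forces $y_s=e$. So the words $s\in\cT$ with finite $y_s$, if there are any, are the prefixes of a single word $s^*\in\cT$. As $W$ is continuous and vanishes at infinity, $\sum_sW(A_s^{\e_j}x_j)$ tends either to $0$ or to
\[
W(s_1^*)+\cdots+W(s^*_{|s^*|})+W(y_{s^*})\le9n.
\]
It follows that
\begin{equation}\label{eq.up}
\limsup_{\e\to0}\so_k(g_\e)\le54n.
\end{equation}

\emph{Step 2: a limiting kernel.} Equip $\Omega\coloneqq E^n$ with the product probability, and let $[s]\subseteq\Omega$ be the set of words beginning with $s$. For $s\in\cT$, define $\Psi_s$ on $\Omega^3$ by
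\[
\Psi_s(\omega,\omega',\omega'')\coloneqq1_{[s]^3}(\omega,\omega',\omega'')\,G^{[2]}\big(\omega_{|s|+1},\omega'_{|s|+1},\omega''_{|s|+1}\big),
\]
and put $\Psi\coloneqq\sum_{s\in\cT}\Psi_s$. As $\e\to0$, the point $A_s^\e x_\e(\omega)$ tends to $\omega_{|s|+1}$ if $\omega\in[s]$, and to $\infty$ otherwise.

By \eqref{eq.lower}, $G^{[2]}(x,y,z)$ is a linear combination of products of positive powers of $u_l(x)$, $u_l(y)$, and $u_l(z)$. So it tends to zero when any one variable tends to infinity, uniformly in the others. By \eqref{eq.g2}, $g_\e\dd2(x_\e(\omega),x_\e(\omega'),x_\e(\omega''))$ converges to $(k-2)!\,\Psi(\omega,\omega',\omega'')$. Since $\Omega$ is finite,
\begin{equation}\label{eq.lim}
\liminf_{\e\to0}\sv_2(g_\e)\ge\norm\Psi_\sv.
\end{equation}

\emph{Step 3: the lower bound.} For $s\in\cT$, define $R_s\colon\C^\Omega\to\C^E$ by letting $(R_s\psi)(e)$ be the conditional mean of $\psi$ on $[se]$. Consider the functional
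\[
\Theta\coloneqq\sum_{s\in\cT}p(s)\,\Lambda\circ(R_s\otimes R_s\otimes R_s)
\]
on functions on $\Omega^3$. If $|\psi|\le1$, then $|R_s\psi|\le1$, and orthogonality of martingale differences gives
\[
\sum_{s\in\cT}p(s)\Var_p(R_s\psi)\le\Var(\psi)\le1.
\]
By Lemma \ref{lem.block}(iii), $|\Theta(\psi_0\otimes\psi_1\otimes\psi_2)|\le18/\sqrt N$ whenever all $|\psi_j|\le1$. Thus
\begin{equation}\label{eq.theta}
|\Theta(\Psi)|\le\frac{18}{\sqrt N}\norm\Psi_\sv.
\end{equation}

To compute $\Theta(\Psi)$, let $s,s'\in\cT$.
\begin{itemize}
\item If $s'=s$, then $R_s^{\otimes3}\Psi_{s'}=G^{[2]}|_{E^3}$.
\item If $s'$ does not begin with $s$, then $\Psi_{s'}$ is constant on $[s]^3$, so $R_s^{\otimes3}\Psi_{s'}$ is constant.
\item If $s'$ begins with $se$ for some $e\in E$, then $R_s^{\otimes3}\Psi_{s'}$ is supported at $(e,e,e)$.
\end{itemize}
In the last two cases $\Lambda$ gives zero. By \eqref{eq.mass} and Lemma \ref{lem.block}(ii),
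\[
|\Theta(\Psi)|=|\Lambda(G^{[2]})|\sum_{s\in\cT}p(s)\ge\frac{n|\gamma|}{10}.
\]
With \eqref{eq.lim} and \eqref{eq.theta}, this yields $\liminf_{\e\to0}\sv_2(g_\e)\ge n|\gamma|\sqrt N/180$. In view of \eqref{eq.up}, the function $g\coloneqq g_\e/(55n)$ has the required properties for small $\e$, with $c_k\coloneqq10^{-4}|\gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For each $n\ge2$, Proposition \ref{prop.gap} with $k=n$ and $N$ large provides a smooth $g_n$ with $n!\,\so_n(g_n)\le1$ and $\sv_2(g_n)\ge n$. Then $|g_n|\le1$, and \eqref{eq.mono} gives $\so_k(g_n)\le1$ for $n\ge k$. Apply Lemma \ref{lem.cond} with $\sfq=\sv_2$ and $\mathcal P=\{\so_k:k\in\N\}$, and let $g$ be the resulting function.

By Lemma \ref{lem.suff}, the $k$th primitives of $g$ belong to $OC^k(\R)$ for all $k$. By \eqref{eq.mono}, $\sv_k(g;I)=\infty$ for all $k\ge2$ and all intervals $I$, which rules out \eqref{eq.sep}. The last assertion follows from Theorem \ref{thm.known}(i) and Lemma \ref{lem.beta}.
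\end{proof}

\section{Primitives and the trace class}\label{sec.hier}

The examples in this section rest on the logarithmic growth of triangular truncation \cite{KP}. Exposing that growth on a lacunary set is a classical device for the first derivative; see, e.g., \cite{Davies}. Here we show that each further order of differentiation costs one more logarithm. Throughout, $L\coloneqq2+\log_2N$, and $C_k$ denotes a positive constant that depends only on $k$ and may change from line to line.

\subsection{Triangular kernels}

For $v\in\C^N$, put $\norm v_{BV}\coloneqq|v_N|+\sum_{n<N}|v_n-v_{n+1}|$. This is the $\ell^1$ norm of the coefficients of $v$ in the basis $(1_{\{1,\dots,m\}})_{m=1}^N$. In particular, it is submultiplicative.

\begin{lemma}\label{lem.tri}
Let $k\ge1$.
\begin{enumerate}
\item If $v^j\colon X_j\to\C^N$ satisfy $\norm{v^j(x)}_{BV}\le1$ for $0\le j\le k$ and $x\in X_j$, then
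\[
\Big\|\sum_{n=1}^N(-1)^nv_n^0(x_0)\cdots v_n^k(x_k)\Big\|_\sv\le(k+1)L^k.
\]
\item For large $N$, the kernel $\tau_k(m_0,\dots,m_k)\coloneqq\prod_{j=1}^k1_{m_0\le m_j}$ on $\{1,\dots,N\}^{k+1}$ satisfies $\norm{\tau_k}_\so\ge L^k/C_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand each $v^j(x)$ in the basis above. This exhibits the kernel as the image of
\[
\chi(m_0,\dots,m_k)\coloneqq\sum_{n\le\min_jm_j}(-1)^n
\]
under a tensor product of contractions $\ell^\infty(\{1,\dots,N\})\to\ell^\infty(X_j)$. So it suffices to estimate $\norm\chi_\sv$.

The kernel $1_{x=y}=\E[\eta_x\eta_y]$, with independent random signs $\eta_x$, has $\sv$-norm one. Splitting according to the first binary digit at which $m-1$ and $m'-1$ differ therefore gives $\norm{1_{m<m'}}_\sv\le\lceil\log_2N\rceil$. Hence also $\norm{1_{m\le m'}}_\sv\le L$. Now split $\chi$ according to the first index $j$ at which the minimum is attained. Each of the $k+1$ pieces is a function of $m_j$ of modulus at most one, multiplied by $k$ such comparison kernels.

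(ii) We may assume $N=M^k$. Identify $\{1,\dots,N\}$ with $\{1,\dots,M\}^k$ in lexicographic order, and use the coordinate projections on $H_j=(\C^M)^{\otimes k}$. The $M\times M$ matrix $K$ with entries $K_{\alpha\beta}=1/(\beta-\alpha)$ and zero diagonal has norm at most $\pi$, by Hilbert's inequality. Testing on a constant vector shows that its upper triangular part $K_+$ has norm at least $\log M-1$.

Let $b_j$ be $K$ acting on the $(k+1-j)$th tensor factor. In a nonzero term of $T_{\tau_k}(b)$, the index $m_j$ differs from $m_0$ in exactly the last $j$ digits. So $m_0\le m_j$ if and only if the $(k+1-j)$th digit increases from $m_{j-1}$ to $m_j$. Thus $T_{\tau_k}(b)=K_+^{\otimes k}$, and $\norm{\tau_k}_\so\ge\pi^{-k}(\log M-1)^k$.
\end{proof}

\subsection{A lacunary family}

\begin{proposition}\label{prop.lac}
Let $k\ge2$, let $N$ be large in terms of $k$, and let $0<\delta\le1/4$. There is a $g\in C^\infty(\R)$ such that
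\begin{align*}
\sv_{k-1}(g)&\le C_kL^{k-1},&\st_k(g)&\le C_k(1+\delta^2L),\\
\so_k(g)&\ge(\delta L)^k/C_k,&\so_1(g)&\ge\delta L/C_k.
\end{align*}
\end{proposition}

\begin{proof}
Let $u(x)\coloneqq\delta/(1+i\delta-x)$. For $0<\e<1/4$, put $u_n(x)\coloneqq u(\e^{-n}x)$ and
\[
g(x)\coloneqq\delta^k\sum_{n=1}^N(-1)^nu^{(k)}(\e^{-n}x).
\]
By \eqref{eq.affine},
\begin{align}
g\dd k(\bx)&=\sum_{n=1}^N(-1)^nu_n(x_0)\cdots u_n(x_k),\label{eq.lack}\\
g\dd1(x,z)&=(k-1)!\sum_{n=1}^N(-1)^n\sum_{j=1}^ku_n(x)^ju_n(z)^{k+1-j}.\label{eq.lac1}
\end{align}

\emph{Upper bounds.} Write $u_n(x)=v_n(x)+h_n(x)$, where $h_n(x)\coloneqq u_n(x)1_{[1/2,2]}(\e^{-n}x)$. For each $x$, the vector $h(x)\in\C^N$ has at most one nonzero entry, of modulus at most one. The function $u1_{\R\setminus[1/2,2]}$ has supremum and total variation $O(\delta)$, and $n\mapsto\e^{-n}x$ is monotone. Hence $\norm{v(x)}_{BV}\le C\delta$ with an absolute constant $C$.

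In particular, the vectors $(u_n(x))_n$ and $(u_n(x)^2)_n$ have uniformly bounded $BV$ norms. The bound on $\sv_{k-1}(g)$ follows from \eqref{eq.lower}, \eqref{eq.lack}, and Lemma \ref{lem.tri}(i).

To bound $\st_k(g)$, fix $\by\in\R^{k-1}$ and put $\alpha_n\coloneqq\prod_jv_n(y_j)$. Since $k\ge2$, we have $\norm\alpha_{BV}\le C_k\delta$. Also, $\prod_ju_n(y_j)=\alpha_n$ for all but at most $k-1$ indices $n$. Thus, up to a kernel of $\sv$-norm at most $k-1$, the function $g\dd k(x,\by,z)$ of $(x,z)$ equals
\[
\sum_n(-1)^n\alpha_n\big(v_n(x)+h_n(x)\big)\big(v_n(z)+h_n(z)\big).
\]
The part containing $h_n(x)h_n(z)$ is
\[
\E\Big[\sum_n(-1)^n\eta_n\alpha_nh_n(x)\cdot\sum_n\eta_nh_n(z)\Big]
\]
with independent signs $\eta_n$, so its $\sv$-norm is at most one. Each of the other three parts has $\sv$-norm at most $C_k\delta^2L$, by Lemma \ref{lem.tri}(i) for two variables.

\emph{Lower bounds.} Put $y_m\coloneqq\e^m$, $z_m\coloneqq\e^{m+1/2}$, and $\kappa\coloneqq u(0)=\delta/(1+i\delta)$. As $\e\to0$,
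\[
u_n(z_m)\to\kappa1_{n\le m},\qquad u_n(y_m)\to\kappa1_{n<m}-i1_{n=m}.
\]
So, for $m,m_1,\dots,m_k\in\{1,\dots,N\}$, formulas \eqref{eq.lack} and \eqref{eq.lac1} give
\begin{align*}
g\dd k(y_m,z_{m_1},\dots,z_{m_k})-g\dd k(z_{m-1},z_{m_1},\dots,z_{m_k})&\to-i\kappa^k(-1)^m\tau_k(m,m_1,\dots,m_k),\\
g\dd1(y_m,z_{m_1})-g\dd1(z_{m-1},z_{m_1})&\to(k-1)!\,\kappa'(-1)^m\tau_1(m,m_1),
\end{align*}
where $\kappa'\coloneqq\sum_{j=1}^k(-i)^j\kappa^{k+1-j}$. Since $\delta\le1/4$, both $|\kappa|$ and $|\kappa'|$ are at least $\delta/2$. The left-hand sides have $\so$-norms at most $2\so_k(g)$ and $2\so_1(g)$, respectively, and the factor $(-1)^m$ does not change $\so$-norms. Lemma \ref{lem.tri}(ii) now gives both lower bounds for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hier}]
(i) The first assertion follows from the identity $f'(a)=Df_\cA(a)[1]$. For the second, take $\delta=1/4$ in Proposition \ref{prop.lac}, divide by $L^{k-1}$, and let $N\to\infty$. Then $\sv_{k-1}$ stays bounded while $\so_k\to\infty$. Let $g$ be given by Lemma \ref{lem.cond}, and let $f^{(k)}=g$. By Lemma \ref{lem.suff}, $f'\in VC^{k-1}(\R)$. By Lemma \ref{lem.nec}, $f_{B(\ell^2)}$ is not $C^k$.

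(ii) Let $g=f^{(k)}$. Apply \eqref{eq.HG} to $f^{[k-1]}(x,\by)$ and take the divided difference in $x$. With $s\coloneqq t_1y_1+\cdots+t_{k-1}y_{k-1}$, this gives
\[
g\dd k(x,\by,z)=\int_{\Delta_{k-1}}t_0\,g\dd1(t_0x+s,t_0z+s)\,\rho_{k-1}(d\mathbf t).
\]
If $\by\in I^{k-1}$, then $x\mapsto t_0x+s$ maps $I$ into itself. Hence $\st_k(g;I)\le\sv_1(g;I)$ for all $g\in C(\R)$. If $f^{(k-1)}\in OC^1(\R)=VC^1(\R)$, approximate $f^{(k-1)}$ by polynomials in $VC^1(\R)$ and apply Lemma \ref{lem.suff} to their derivatives. This shows that $f\in TC^k(\R)$.

For the example, take $\delta=L^{-1/2}$ in Proposition \ref{prop.lac} and let $N\to\infty$. Then $\st_k$ stays bounded while $\so_1\to\infty$. Apply Lemmas \ref{lem.cond}, \ref{lem.suff}, and \ref{lem.nec} as before.
\end{proof}

\section{A sufficient condition for separation of variables}\label{sec.ABF}

\subsection{A multilinear Grothendieck inequality}

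For counting measure and $R=1$, the next statement is the multilinear Grothendieck inequality of Blei \cite{Blei79} and Tonge \cite{Tonge}. We need it for arbitrary measures, where a bound in $L^2$ no longer implies a bound in $L^\infty$. The idea of absorbing the higher-order terms of a product comes from Blei's Riesz product method \cite{Blei14}. We use an exponential in place of the Riesz product.

\begin{theorem}\label{thm.GT}
For each $m\ge2$ there is a constant $K_m$ with the following property. Let $(\Sigma,\rho)$ be a measure space, and let $a_j\colon X_j\times\Sigma\to\C$ $(1\le j\le m)$ be measurable in the second variable. Suppose $|a_j|\le1$ and $\int_\Sigma|a_j(x,\sigma)|^2\rho(d\sigma)\le R$ for all $j$ and $x$. Then
\[
\Phi(x_1,\dots,x_m)\coloneqq\int_\Sigma a_1(x_1,\sigma)\cdots a_m(x_m,\sigma)\,\rho(d\sigma)
\]
satisfies $\norm\Phi_\sv\le K_mR$.
\end{theorem}

\begin{proof}
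We use induction on $m$; the argument needs no hypothesis when $m=2$. We may assume that the $X_j$ are finite and, after scaling $\rho$, that $R=1$. At the cost of a factor $2^m$, the $a_j$ are real. We may also assume $\rho$ is finite, by restricting to the set where $\max_{j,x}|a_j(x,\cdot)|>\e$ and letting $\e\to0$.

Call the kernels $\Phi$ arising in this way on $X_1\times\cdots\times X_m$ \emph{admissible}, and let $C$ be the supremum of their $\sv$-norms. Since $|\Phi|\le1$ and the sets are finite, $C<\infty$. Using product measures, we see that a product of admissible kernels is admissible.

Let $\Phi$ be admissible. Put $\theta\coloneqq10^{-1/m}$ and $d_j\coloneqq1-(1-\theta^2a_j^2)^{1/2}$, so that $0\le d_j\le\theta^2a_j^2$. Let $(\eta_1,\dots,\eta_m)$ be uniformly distributed among the sign vectors with product $1$. For each $\sigma$, the kernel
\[
\Gamma_\sigma\coloneqq\E\prod_{j=1}^m(1-d_j+i\theta\eta_ja_j)=\prod_{j=1}^m(1-d_j)+(i\theta)^m\prod_{j=1}^ma_j
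\]
is an average of tensor products of unimodular functions. Hence $\norm{\Gamma_\sigma}_\sv\le1$. By submultiplicativity,
\[
\Big\|\exp\int_\Sigma(\Gamma_\sigma-1)\,\rho(d\sigma)\Big\|_\sv\le e^{-\rho(\Sigma)}e^{\rho(\Sigma)}=1.
\]
The exponent equals $Z+Y$, where
\[
Z\coloneqq\frac{i^m}{10}\Phi+\frac{(-1)^m}{100}\Phi',\qquad
\Phi'\coloneqq\int_\Sigma\prod_{j=1}^m\frac{d_j}{\theta^2}\,d\rho,\qquad
Y\coloneqq\sum_{\emptyset\ne J\subsetneq\{1,\dots,m\}}(-1)^{|J|}\int_\Sigma\prod_{j\in J}d_j\,d\rho.
\]
The terms of $Y$ with $|J|=1$ have norm at most one, and the others have norm at most $K_{|J|}$ by induction. So $\norm{e^Z}_\sv\le e^{\norm Y_\sv}\le A_m$ for a constant $A_m$ depending only on $m$.

The kernel $\Phi'$ is admissible, so $\norm{Z^n}_\sv\le5^{-n}C$ for all $n\ge1$. Writing $Z=e^Z-1-\sum_{n\ge2}Z^n/n!$, we obtain
\[
\frac{\norm\Phi_\sv}{10}\le\norm Z_\sv+\frac C{100}\le A_m+1+\frac C{25}+\frac C{100}=A_m+1+\frac C{20}.
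\]
Taking the supremum over $\Phi$ gives $C\le20(A_m+1)$.
\end{proof}

\subsection{Application to the functional calculus}

\begin{proof}[Proof of Theorem \ref{thm.ABF}]
For $\tau>0$, define the smooth function
\[
f_\tau\coloneqq\sum_{l=0}^k\frac{(-2\tau)^l}{l!}\,(\partial_y^lU)(\cdot,2\tau).
\]
It is the convolution of $f$ with an $L^1$-normalized dilate of a fixed integrable kernel of integral one. Hence $f_\tau\to f$ locally uniformly as $\tau\to0$. The derivative in $\tau$ telescopes, and the semigroup property of the Poisson kernel gives
\[
\partial_\tau f_\tau=\frac{2(-2\tau)^k}{k!}(\partial_y^{k+1}U)(\cdot,2\tau)=\frac{2(-2\tau)^k}{k!}\,P_\tau*(\partial_y^{k+1}U)(\cdot,\tau).
\]
For $\zeta=s+iy$, we have $2\pi i\,P_y(x-s)=(\bar\zeta-x)^{-1}-(\zeta-x)^{-1}$. Put $u_\zeta(x)\coloneqq y/(\zeta-x)$, so that $|u_\zeta|\le1$. Then, for $0<\tau'<\tau$,
\[
(f_\tau-f_{\tau'})^{[k]}(\bx)=\frac{(-2)^k}{\pi i\,k!}\int_{\tau'}^\tau\!\!\int_\R\Big(\prod_{j=0}^k\overline{u_\zeta(x_j)}-\prod_{j=0}^ku_\zeta(x_j)\Big)\partial_y^{k+1}U(s,y)\,\frac{ds\,dy}y.
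\]
Both products are absolutely integrable here, since $k\ge1$ and $\partial_y^{k+1}U$ is bounded on the strip.

Apply Theorem \ref{thm.GT} to each product with the measure $|\partial_y^{k+1}U|\,ds\,dy/y$, absorbing the phase of $\partial_y^{k+1}U$ into one factor. We get
\[
\sv_k\big(f_\tau^{(k)}-f_{\tau'}^{(k)};I\big)\le C_k\sup_{x\in I}\int_0^\tau\!\!\int_\R\frac{y\,|\partial_y^{k+1}U(s,y)|}{(x-s)^2+y^2}\,ds\,dy.
\]
By \eqref{eq.ABF}, the functions $f_\tau^{(k)}$ are Cauchy for $\sv_k(\cdot;I)$ as $\tau\to0$. In particular, they converge locally uniformly. So $f\in C^k(\R)$, and their limit is $f^{(k)}$. Lemma \ref{lem.suff} and Theorem \ref{thm.known}(i) complete the proof.
\end{proof}

\begin{example}[Comparison with the Besov condition]\label{ex.ABF}
A bounded continuous $f$ belongs to $B_1^{k,\infty}(\R)$, equivalently to $\dot B_1^{k,\infty}(\R)$, exactly when
\begin{equation}\label{eq.besov}
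\int_0^1\sup_{s\in\R}|\partial_y^{k+1}U(s,y)|\,dy<\infty;
\end{equation}
see \cite[Ch.\ V]{Stein}. Clearly \eqref{eq.besov} implies \eqref{eq.ABF}. To see that the converse fails, let $w_n\coloneqq2^{-n}$, $y_n\coloneqq4^{-n}$, and
\[
f(x)\coloneqq\sum_{n=1}^\infty\frac1n\,\frac{y_n^{k+1}}{w_n-iy_n-x}.
\]
The $n$th term contributes to $\partial_y^{k+1}U(s,y)$ a function of modulus
\[
\frac{(k+1)!}n\,\frac{y_n^{k+1}}{|s-w_n+i(y+y_n)|^{k+2}}\le\frac{C_k}n\Big(\frac{y_n}{y+y_n}\Big)^{k+1}P_{y+y_n}(s-w_n).
\]
Since $P_y*P_{y+y_n}=P_{2y+y_n}$, its contribution to the double integral in \eqref{eq.ABF} is at most $C_kn^{-1}\min\{1,y_n/|x-w_n|\}$, and it tends to zero uniformly in $x$ as $\tau\to0$. For each $x$, at most one $n$ satisfies $|x-w_n|<2^{-n-2}$. So the series of these bounds converges uniformly in $x$, and \eqref{eq.ABF} holds.

On the other hand, let $s=w_n$ and $y_n\le y\le2y_n$. The $n$th term has modulus at least $1/(C_kny_n)$. The other terms have bounded sum, because $|w_j-w_n|\ge2^{-j-1}$ for $j\ne n$. Since $\sum_n1/n=\infty$, condition \eqref{eq.besov} fails.
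\end{example}

\end{document}
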